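# On the smoothness of marginal distributions of ARCH(∞) and LARCH processes

Claude

*Autonomous unpublished manuscript*

Marginal densities of conditionally heteroskedastic processes are usually derived from a density of the innovations. We show that no such assumption is needed when the coefficients decay hyperbolically. For an ARCH(∞) process in the interior of its stationarity region, the conditional variance has an infinitely differentiable density whenever the squared innovations are not constant. No moment condition is required, and the characteristic function decays at a stretched exponential rate. For bounded innovations and small coefficients, the optimal exponent is obtained. For long-memory LARCH processes, the volatility is absolutely continuous for every standardized innovation law. Away from the origin, its density has any given number of derivatives under a suitable moment condition.

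## 1. Introduction

The ARCH(∞) and linear ARCH (LARCH) models go back to Robinson (1991). The first class contains the FIGARCH model of Baillie *et al.* (1996) and the HYGARCH model of Davidson (2004). Stationary solutions were constructed by Giraitis, Kokoszka and Leipus (2000) and Douc *et al.* (2008), and for LARCH processes by Giraitis, Robinson and Surgailis (2000) and Giraitis *et al.* (2004). Much less is known about the regularity of the stationary distribution, although it is a hypothesis in limit theorems for empirical processes (Berkes *et al.* (2009)) and density estimators (Truquet (2016)).

The closest results we know start from innovations with a regular density. Under this assumption, Doukhan *et al.* (2007) and Doukhan and Wintenberger (2008) bound joint densities of the observations. Truquet (2016) obtains a bounded density, and some further regularity, for the conditional variance of an ARCH(∞) process. These arguments give nothing for discrete innovations, such as resampled residuals.

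For linear series in discrete variables, the question is classical. Geometric coefficients can produce singular laws (Erdős (1939)), while polynomial coefficients produce smooth densities (Jessen and Wintner (1935); see also Chulaevsky (2016)). The proofs use a product formula for the characteristic function. In ARCH-type models the innovations interact at all orders and distances, and there is no such formula. To our knowledge, it has remained open whether hyperbolic memory yields a density in these models, and infinite differentiability has not been established even for Gaussian innovations.

An ARCH(∞) process satisfies

$$X_t=\varepsilon_t\sigma_t,\qquad \sigma_t^2=a+\sum_{j\ge1}b_jX_{t-j}^2. \tag{1}$$

We study its minimal stationary solution

$$\sigma_t^2=a+a\sum_{m\ge1}\sum_{j_1,\ldots,j_m\ge1}b_{j_1}\cdots b_{j_m}\,\varepsilon^2_{t-j_1}\cdots\varepsilon^2_{t-j_1-\cdots-j_m} \tag{2}$$

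under the following conditions.

(A1) The $\varepsilon_t$ are i.i.d., and $\varepsilon_t^2$ is not almost surely constant.

(A2) $a>0$, $b_j>0$, and there are $K\ge1$ and $\alpha>1$ such that
$$K^{-1}(j/k)^\alpha b_j\le b_k\le Kb_j,\qquad 1\le j\le k.$$

(A3) For some $z_0>1$, the series (2) converges almost surely with $z_0b_j$ in place of $b_j$.

Condition (A2) covers $b_j\asymp j^{-\alpha}$ and all positive regularly varying sequences of negative index. Every solution of (1) dominates (2), so (A3) says that a stationary solution still exists after a slight inflation of the coefficients. It follows from the condition of Douc *et al.* (2008), namely $E|\varepsilon_t|^{2p}\sum b_j^p<1$ for some $p\in(0,1]$. Also, (A1) and (A3) imply $\|b\|_1=\sum b_j<\infty$.

A LARCH process satisfies

$$X_t=\varepsilon_t\sigma_t,\qquad \sigma_t=a+\sum_{j\ge1}b_jX_{t-j}. \tag{3}$$

For this model we use the following conditions.

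(B1) The $\varepsilon_t$ are i.i.d. with mean zero and variance one, and $a\ne0$.

(B2) $b_j=c_0j^{d-1}(1+O(j^{-1}))$ with $c_0\ne0$ and $0<d<\frac12$.

(M$_p$) $p\ge2$ and $\kappa\sum b_j^2<1$, where $\kappa=(p-1)\|\varepsilon_t\|_p^2$.

Condition (M$_2$) is the usual existence condition $\sum b_j^2<1$. Under it, $\sigma_t$ is the $L^2$-limit of (2) with $\varepsilon$ in place of $\varepsilon^2$.

We prove that $\sigma_t^2$ in (1) has a $C^\infty$ density and that $\sigma_t$ in (3) has a density. For each frequency, we find many remote innovations that have a suitable influence on the volatility and interact only weakly. Section 2 provides the tools, and Section 3 contains the theorems. Examples follow in Section 4 and remaining questions in Section 5. Technical lemmas are proved in the Appendix. The letters $c,C$ denote positive constants that may change from line to line.

## 2. Paths and coin tosses

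### 2.1. Sums over paths

For $t\ge1$, put $\xi_t=\varepsilon_{-t}^2$ in model (1) and $\xi_t=\varepsilon_{-t}$ in model (3). Intervals of indices are sets of integers. For a finite set $A=\{t_1<\cdots<t_m\}$, called a path, let

$$w(A)=\prod_{i=2}^m b_{t_i-t_{i-1}},\qquad \xi^A=\prod_{t\in A}\xi_t.$$

We write $w(s,A)$, $w(A,t)$ and $w(s,A,t)$ when endpoints $s$ or $t$ are adjoined to $A$. Then

$$S=\sum_{A\subset[1,\infty)}w(0,A)\,\xi^A$$

equals $\sigma_0^2/a$ in model (1) and $\sigma_0/a$ in model (3). For model (1) and a nonnegative sequence $x$, we also use

$$S_z[x]=\sum_{A\subset[1,\infty)}z^{|A|}w(0,A)\,x^A.$$

### 2.2. Coin tosses

We use a Bernoulli decomposition (compare Aizenman *et al.* (2009)). Let $(\xi_t')$ be an independent copy of $(\xi_t)$. Choose $0<\gamma<\Gamma$ with $P(\gamma\le|\xi_t-\xi_t'|\le\Gamma)>0$. Let $\theta_t$ be i.i.d. Bernoulli($\rho$) variables, independent of both sequences, where $0<\rho\le1$.

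Call $t$ *active* if $\theta_t=1$ and $\gamma\le|\xi_t-\xi_t'|\le\Gamma$, and let $q>0$ be the probability of this event. For active $t$, put

$$U_t=\min(\xi_t,\xi_t'),\qquad \Delta_t=|\xi_t-\xi_t'|,\qquad \eta_t=\mathbf 1\{\xi_t>\xi_t'\}.$$

Otherwise, put $U_t=\xi_t$ and $\Delta_t=0$, and let $\eta_t$ be an additional fair coin. Then

$$\xi_t=U_t+\eta_t\Delta_t. \tag{4}$$

The pairs $(U_t,\Delta_t)$ are i.i.d. By exchangeability of $\xi_t$ and $\xi_t'$, the $\eta_t$ are fair $\{0,1\}$-valued coins, independent of $\mathcal U=\sigma(U_t,\Delta_t:t\ge1)$.

As in the local limit theorem of Dobrushin and Tirozzi (1977), we will condition on everything except a sparse set of sites. The remaining interactions are handled by the next inequality. For $Q=\sum_{I\subset T}e_I\eta^I$, put $\|Q\|_*=\sum_I|e_I|$.

**Proposition 1.** *Let $T$ be finite and $V=c_\emptyset+\sum_{s\in T}c_s\eta_s+Q(\eta)$, with real coefficients. If $T'\subset T$ and $|\tau c_s|\le1$ for all $s\in T'$, then*

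$$|Ee^{i\tau V}|\le\exp\Big(|\tau|\,\|Q\|_*-\frac{\tau^2}{8}\sum_{s\in T'}c_s^2\Big).$$

**Proof.** Since $\eta^I\eta^J=\eta^{I\cup J}$, the norm is submultiplicative. Hence $\|e^{i\tau Q}\|_*\le e^{|\tau|\|Q\|_*}$. For every $I\subset T$,

$$\Big|E\,\eta^Ie^{i\tau\sum c_s\eta_s}\Big|=2^{-|I|}\prod_{s\in T\setminus I}|\cos(\tau c_s/2)|\le\prod_{s\in T'}\cos(\tau c_s/2),$$

because $\cos(1/2)>1/2$. Expand $e^{i\tau Q}$ into monomials and use $\cos x\le e^{-x^2/2}$ for $|x|\le1/2$. $\square$

### 2.3. A majorant

In model (1), $\xi_t^+=U_t+\Delta_t$ dominates $\xi_t$ and does not depend on the coins. The next result lets us dispense with moments.

**Proposition 2.** *Assume* (A1)–(A3) *and let $1<z<z_0$. If $\rho$ is small enough, then $S_z[\xi^+]<\infty$ almost surely.*

**Proof.** We have $\xi_t^+\le\xi_t+\Gamma\theta_t$ and

$$E(S_z[\xi+\Gamma\theta]\mid\xi)=S_z[\xi+\rho\Gamma].$$

Expand the products on the right, and let $A'$ be the set of sites at which the term $\xi_t$ is selected. Summing over the other sites replaces each of the $|A'|$ factors $b_j$ in $w(0,A')$ by

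$$\sum_{m\ge0}(z\rho\Gamma)^m\,b^{*(m+1)}_j\le\frac{b_j}{1-z\rho\Gamma K_2},$$

where $*$ denotes convolution and Lemma 1(b) has been used. The sites beyond $A'$ contribute the factor $\sum_m(z\rho\Gamma\|b\|_1)^m$. For small $\rho$, this gives $S_z[\xi+\rho\Gamma]\le CS_{z_0}[\xi]<\infty$. $\square$

## 3. Marginal densities

### 3.1. ARCH(∞) processes

**Theorem 1.** *Assume* (A1)–(A3) *and put $\delta=1/(\alpha(4\alpha+1))$. Then*

$$|Ee^{i\tau\sigma_t^2}|\le C\exp(-c|\tau|^\delta),\qquad\tau\in\mathbb R.$$

*The variable $\sigma_t^2$ has a density $f\in C^\infty(\mathbb R)$, and for all $k\ge0$ and $x>0$,*

$$|f^{(k)}(x)|\le C^{k+1}(k!)^{1/\delta}x^{-k-1}.$$

**Proof.** It suffices to treat $S$. Take $z$ and $\rho$ from Proposition 2, and choose $M$ with $P(S_z[\xi^+]>M)\le q/16$.

*Step 1: good blocks.* Let $L,\ell,n$ be positive integers with $n\ge12\ell$. Consider the blocks $((i-1)n,in)$, $1\le i\le L$. For a block $(k_0,k_1)$ and $k_0\le s\le k_1$, put

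$$H(s)=\sum_{A\subset(s,k_1)}z^{|A|}w(s,A)(\xi^+)^A,\qquad H^*(s)=\sum_{A\subset(k_0,s)}z^{|A|}w(A,s)(\xi^+)^A.$$

By translation and reflection, both are stochastically dominated by $S_z[\xi^+]$.

The *candidates* of the block are the multiples of $\ell$ in $[k_0+n/3,k_1-n/3]$. There are at least $n/(4\ell)$ of them. A candidate $s$ is *good* if it is active and $H(s),H^*(s)\le M$. These three events are independent, so $s$ is good with probability at least $q/2$. Consequently, the proportion of good candidates is at least $q/4$ with probability at least $q/4$.

The block is *good* if $H(k_0),H^*(k_1)\le M$ and it has at least $qn/(16\ell)$ good candidates. This has probability at least $q/8$ and depends only on the pairs $(U_t,\Delta_t)$ inside the block. Therefore

$$P(\text{none of the $L$ blocks is good})\le e^{-qL/8}. \tag{5}$$

*Step 2: a conditional bound.* Suppose there is a good block, and let $T$ be the set of good candidates in the first one. The set $T$ is $\mathcal U$-measurable. Let $\mathcal G$ be generated by $\mathcal U$ and the coins outside $T$. Given $\mathcal G$, the $\eta_s$, $s\in T$, are independent fair coins.

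Let $W$ be the contribution to $S$ of the paths that avoid the chosen block. It is $\mathcal G$-measurable. By Lemma 2, $W\le S\le C_1W$. Put $y=|\tau|Wb_n$. If $y\le1/C_1$ and $\ell\ge C_1$, then Lemma 2 and Proposition 1 give

$$|E(e^{i\tau S}\mid\mathcal G)|\le\exp\Big\{-|T|\Big(\frac{y^2}{8C_1^2L^{2\alpha}}-\frac{C_1y}{\ell}\Big)\Big\}. \tag{6}$$

*Step 3: localization.* Choose a smooth function $h\ge0$, supported in $[1/2,2]$, such that

$$\sum_{m\ge0}h(x/2^m)=1\quad(x\ge1),\qquad|\hat h(v)|\le Ce^{-c\sqrt{|v|}}.$$

One may take $h(x)=\chi(x)-\chi(2x)$, where $\chi$ is a nonincreasing function of Gevrey class 2 that equals 1 on $(-\infty,1]$ and 0 on $[2,\infty)$. We claim that, uniformly in $R=1,2,4,\ldots$,

$$|E\,h(S/R)e^{i\tau S}|\le C\exp\{-c(|\tau|R)^\delta\}. \tag{7}$$

We may assume that $\tau>0$ and that $\lambda=\tau R$ is large. Let $n$ be the smallest integer with $3C_1\lambda b_n\le1$. By (A2), $\lambda b_n\ge c$ and $n\ge c\lambda^{1/\alpha}$. Put

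$$L=\lceil n^{1/(4\alpha+1)}\rceil,\qquad\ell=\lceil C_2L^{2\alpha}\rceil,$$

with $C_2$ chosen below. Then $n\ge12\ell$ for large $\lambda$, and the probability in (5) is at most $\exp(-c\lambda^\delta)$.

Suppose a good block exists. If $W\notin[R/(2C_1),2R]$, then $h(S/R)=0$ for all values of the coins in $T$. Otherwise, for every $\tau'\in[\tau/2,3\tau/2]$, the number $y=\tau'Wb_n$ lies in $[y_0,1/C_1]$, for a constant $y_0>0$. Take $C_2=16C_1^3/y_0$. The second term in the bracket in (6) is then at most half of the first, so

$$|E(e^{i\tau'S}\mid\mathcal G)|\le\exp(-c|T|L^{-2\alpha})\le\exp(-cnL^{-4\alpha})\le\exp(-c\lambda^\delta).$$

Now use

$$h(S/R)e^{i\tau S}=\frac1{2\pi}\int\hat h(v)\,e^{i(\tau+v/R)S}\,dv.$$

The preceding bound applies when $|v|\le\lambda/2$, and the rest of the integral is $O(e^{-c\sqrt\lambda})$. This proves (7).

*Step 4: summation.* Since $S\ge1$, summing (7) over $R$ gives the first assertion for $|\tau|\ge1$, and hence for all $\tau$. By (7) and Fourier inversion, the law of $S$ weighted by $h(S/R)$ has a smooth density $f_R$ with

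$$\|f_R^{(k)}\|_\infty\le C^{k+1}(k!)^{1/\delta}R^{-k-1}.$$

As $f_R$ is supported in $[R/2,2R]$, the second assertion follows. $\square$

**Remark 1.** Condition (A1) is necessary, since constant $\varepsilon_t^2$ makes $\sigma_t^2$ constant. No exponent $\delta\ge1$ is possible, because the density would then be analytic while vanishing on a half-line.

The regularity passes to the observations.

**Corollary 1.** *Assume* (A1)–(A3) *and $P(\varepsilon_t=0)=0$. Then $X_t$ has a density that is infinitely differentiable on $\mathbb R\setminus\{0\}$. It is bounded if $E|\varepsilon_t|^{-1}<\infty$.*

**Proof.** By Theorem 1, the density $g$ of $\sigma_t$ is smooth and bounded, and $|g^{(k)}(x)|\le C_k|x|^{-k-1}$. The density of $X_t$ is $E[|\varepsilon_t|^{-1}g(x/\varepsilon_t)]$. The $k$th derivative of the integrand is bounded by $C_k|x|^{-k-1}$, so dominated convergence applies. $\square$

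For bounded innovations and small coefficients, the best exponent can be determined.

**Theorem 2.** *Assume* (A1), *$a>0$ and $cj^{-\alpha}\le b_j\le Cj^{-\alpha}$ with $\alpha>1$. Suppose that $\varepsilon_t^2\le\bar x$ almost surely, where $\bar x\|b\|_1<1$. Then:*

(a) *$|Ee^{i\tau\sigma_t^2}|\le C\exp(-c|\tau|^{1/\alpha})$ for all $\tau$;*

(b) *if the essential infimum of $\varepsilon_t^2$ is an atom, no such bound holds with an exponent larger than $1/\alpha$.*

**Proof.** (a) Take $\rho=1$ and $z>1$ with $z\bar x\|b\|_1<1$. Since $\xi_t^+\le\bar x$, the constant $M=(1-z\bar x\|b\|_1)^{-1}$ bounds $S$, $H$ and $H^*$. Thus every active candidate is good.

Use the single block $(0,n)$, where $n$ is the smallest integer with $C_1M|\tau|b_n\le1$. Let $T$ be its set of active candidates. Then $n\asymp|\tau|^{1/\alpha}$ for large $|\tau|$, and $1\le W\le M$. Hence $y\le1/C_1$, and $y$ is bounded away from zero. With $L=1$ and a large fixed $\ell$, the bound (6) is at most $e^{-c|T|}$. Finally, $|T|\ge cn$ outside an event of probability at most $e^{-cn}$.

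(b) Let $\underline x$ be the essential infimum and $\pi_0=P(\xi_t=\underline x)>0$. Let $s_0$ be the value of $S$ when all $\xi_t$ equal $\underline x$, so that $S\ge s_0$. If $\xi_1=\cdots=\xi_n=\underline x$, only paths ending beyond $n$ contribute to $S-s_0$. By Lemma 1(c), their total is at most $C\sum_{t>n}b_t$. Hence

$$P(S\le s_0+Cn^{1-\alpha})\ge\pi_0^n. \tag{8}$$

Suppose the bound holds with an exponent $\delta'\in(1/\alpha,1)$. The density $f_S$ of $S$ then satisfies $\|f_S^{(k)}\|_\infty\le C^{k+1}(k!)^{1/\delta'}$ and vanishes on $(-\infty,s_0]$. Taylor's formula gives

$$f_S(s_0+x)\le\inf_kC^{k+1}(k!)^{1/\delta'-1}x^k\le C\exp\{-cx^{-\delta'/(1-\delta')}\}$$

for small $x>0$. Since $(\alpha-1)\delta'/(1-\delta')>1$, this contradicts (8) for large $n$. $\square$

### 3.2. Long-memory LARCH processes

In model (3), the terms have both signs and the coefficients are not summable, so no majorant is available. We use moment bounds instead. At each frequency scale, the law is split into a smooth part and a part of small mass, in the spirit of Fournier and Printems (2010) and Debussche and Romito (2014).

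**Theorem 3.** *Under* (B1), (B2) *and* (M$_2$), *the distribution of $\sigma_t$ is absolutely continuous. If* (M$_p$) *holds and $k\ge0$ is an integer with*

$$k+1<\beta:=\frac{p(1-2d)}{2-2d},$$

*then the density is $k$ times continuously differentiable on $\mathbb R\setminus\{0\}$.*

**Proof.** Assume (M$_p$), where $p=2$ is allowed, and use (4) with $\rho=1$. Fix $R\ge2$ and a smooth $h\ge0$ supported in $\{2/R\le|x|\le R/2\}$. Let $\nu$ be the law of $S$ weighted by $h(S)$. Constants may now depend on $R$ and $h$.

*Step 1: a sparse set of sites.* For large $n$, put

$$N=\lceil\log^2n\rceil,\quad\ell=\lfloor n/N\rfloor,\quad r=\lfloor\ell/3\rfloor,\quad T=\{n+\ell,\ldots,n+N\ell\}.$$

Write $S=\sum_{I\subset T}g_I\xi^I$, where the $g_I$ do not involve the sites in $T$. Let $\mathcal G$ be generated by $\mathcal U$ and the coins outside $T$. Given $\mathcal G$, the variable $S$ has the form in Proposition 1, with

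$$c_s=g_s\Delta_s,\qquad Q=\sum_{|I|\ge2}g_I\prod_{s\in I}(U_s+\eta_s\Delta_s).$$

For $s\in T$, define

$$Y=\sum_{A\subset[1,r]}w(0,A)\xi^A,\quad F_s=\sum_{A\subset(s,s+r]}w(s,A)\xi^A,\quad F_s^*=\sum_{A\subset[s-r,s)}w(A,s)\xi^A.$$

These variables use disjoint sets of sites outside $T$. They are therefore i.i.d., with mean one and variance bounded uniformly in $r$.

Call $s$ *good* if it is active and $M^{-1}\le|F_s^*F_s|\le M$. By the Paley–Zygmund and Chebyshev inequalities, we can fix $M$ so that this has probability at least some $q_1>0$, for all large $n$. These events are independent over $s$.

Let $E_n\in\mathcal G$ be the event on which all of the following hold:

- at least $q_1N/2$ sites are good;
- $1/R\le|Y|\le R$;
- $|g_s-b_sYF_s^*F_s|\le|b_s|/(2RM)$ for every $s\in T$;
- $\|Q\|_*\le n^{d-1}$.

If $h(S)\ne0$ and $|S-Y|\le1/R$, the second condition holds. Lemma 4, Markov's inequality and a binomial tail bound therefore give

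$$P(h(S)\ne0,\ E_n^c)\le C(\log n)^Cn^{-p(1/2-d)}. \tag{9}$$

On $E_n$, each good site satisfies $cn^{d-1}\le|c_s|\le C_3n^{d-1}$.

*Step 2: one frequency scale.* Let $\omega=2^j$ be large, and let $n$ be the smallest integer with $4C_3\omega n^{d-1}\le1$. Then $n^{1-d}\asymp\omega$. Apply Proposition 1 with $T'$ the set of good sites. On $E_n$,

$$|E(e^{i\tau S}\mid\mathcal G)|\le Ce^{-cN},\qquad\omega/4\le|\tau|\le4\omega.$$

Let $\nu_j$ be the law of $S$ weighted by $h(S)\mathbf 1_{E_n}$. Write $h$ as a Fourier integral and split the integral at $|v|=\omega/4$. This gives, for every $m$,

$$|\hat\nu_j(\tau)|\le C_m\omega^{-m},\qquad\omega/2\le|\tau|\le2\omega. \tag{10}$$

By (9), the measure $\nu-\nu_j$ has mass at most $Cj^C2^{-j\beta}$.

*Step 3: summation.* Take a Schwartz function $\varphi$ with $\hat\varphi=1$ on $[-1,1]$ and $\hat\varphi=0$ outside $[-2,2]$. Put $\varphi_j=2^j\varphi(2^j\cdot)$ and $\psi_j=\varphi_j-\varphi_{j-1}$.

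By (10), $\|\nu_j*\psi_j\|_\infty\le C_m\omega^{1-m}$. For $|x|>R$, the support of $\nu_j$ gives $|\nu_j*\psi_j(x)|\le C_m\omega(\omega|x|)^{-m}$. Thus $\|\nu_j*\psi_j\|_{L^1}$ decays faster than any power of $\omega$, and

$$\|\nu*\psi_j\|_{L^1}\le Cj^C2^{-j\beta}.$$

Since $\beta>0$, the series $\nu*\varphi_0+\sum_{j\ge1}\nu*\psi_j$ converges in $L^1$. Its weak limit is $\nu$, so $\nu$ has a density. Bernstein's inequality gives

$$\|(\nu*\psi_j)^{(k)}\|_\infty\le C2^{j(k+1)}\|\nu*\psi_j\|_{L^1},$$

so this density is $C^k$ when $k+1<\beta$.

The function $h$ can be chosen equal to one on any compact subset of $\mathbb R\setminus\{0\}$. Since $P(S=0)=0$ by Lemma 5, the theorem follows. $\square$

**Remark 2.** If $\varepsilon_t$ has all moments, for instance if $\varepsilon_t=\pm1$, then (M$_p$) holds for any given $p$ once $\sum b_j^2$ is small enough.

## 4. Examples

**FIGARCH and HYGARCH.** Let $\sum b_jx^j=\vartheta\{1-(1-x)^d\}$ with $0<d<1$, and let $E\varepsilon_t^2=1$. Then (A2) holds with $\alpha=1+d$. For $0<\vartheta<1$, condition (A3) is immediate. For the integrated case $\vartheta=1$, Douc *et al.* (2008) verify their condition under (A1) whenever $d$ is close enough to 1. Theorem 1 applies in all these cases.

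**Geometric coefficients.** Let $\varepsilon_t^2$ take the values $1/2$ and $3/2$, and let $b_j=8^{-j}$. Then

$$\sigma_t^2=\tfrac78a+\tfrac18(1+\varepsilon_{t-1}^2)\,\sigma_{t-1}^2.$$

The two affine maps have contraction ratios $3/16$ and $5/16$, whose sum is less than one. The stationary law is therefore carried by a compact set of Lebesgue measure zero. In contrast, for $b_j=8^{-j}+\vartheta j^{-2}$ and every sufficiently small $\vartheta>0$, Theorem 2 gives a $C^\infty$ density, with optimal Fourier exponent $1/2$.

**FIGARCH without intercept.** The long-memory solution of Giraitis *et al.* (2018) satisfies

$$\sigma_t^2=\mu+\sum_{j\ge1}\pi_j(\varepsilon_{t-j}^2-1)\,\sigma_{t-j}^2,\qquad\sum_{j\ge0}\pi_jx^j=(1-x)^{-d}.$$

Here $\mu>0$, $0<d<1/2$, $E\varepsilon_t^2=1$ and $0<\operatorname{var}(\varepsilon_t^2)\sum_{j\ge1}\pi_j^2<1$. After standardizing $\varepsilon_t^2-1$, this is equation (3). Theorem 3 shows that $\sigma_t^2$ has a density.

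## 5. Final remarks

Hyperbolic memory alone makes the volatility distribution absolutely continuous in both models, and infinitely smooth in the ARCH(∞) model. Theorem 1 uses only that the $\xi_t$ are i.i.d., nonnegative and not constant. It therefore also applies to asymmetric power ARCH(∞) and conditional duration recursions of the same form. The variable $S$ is also the sum over all lengths of the partition functions of a disordered pinning model (see Giacomin (2007)), and Theorem 1 gives a smooth law for this sum under the same conditions.

Three questions are not settled here. We have not treated the boundary of the stationarity region, where (2) converges but (A3) fails. The exponent $\delta$ in Theorem 1 is not claimed to be optimal. For LARCH processes, we have proved neither continuity of the density at zero nor infinite differentiability for a fixed model.

## Appendix

Parts (b) and (c) of the first lemma are versions of the principle of one large jump for subexponential sequences.

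**Lemma 1.** *Assume* (A2) *and $\|b\|_1<\infty$, and let $z>1$. There are constants $K_1,K_2,K_3$ with the following properties.*

(a) *For integers $1\le i,j\le n$ and $x,y\ge0$,*
$$b_{i+x}\,b_{j+y}\le K_1b_{n+x+y}\,b_ib_j/b_n.$$

(b) *$\sum_{0<i<n}b_ib_{n-i}\le K_2b_n$ for all $n$.*

(c) *For any nonnegative sequence $x$ and $s<t$, with all sums over $A\subset(s,t)$,*
$$\sum w(s,A,t)x^A\le K_3b_{t-s}\Big(\sum z^{|A|}w(s,A)x^A\Big)\Big(\sum z^{|A|}w(A,t)x^A\Big).$$

**Proof.** (a) If $x,y\le n$, use $b_{i+x}\le Kb_i$, $b_{j+y}\le Kb_j$ and $b_n\le3^\alpha Kb_{n+x+y}$. Otherwise, by symmetry, let $x>n$ and $x\ge y$. Then $b_{i+x}\le3^\alpha Kb_{n+x+y}$ and $b_{j+y}\le K^2b_jb_i/b_n$. Thus $K_1=3^\alpha K^3$ works.

(b) The larger of $i$ and $n-i$ is at least $n/2$, so its coefficient is at most $2^\alpha Kb_n$. Summing the other factor gives the claim.

(c) If $|A|=m$, the path from $s$ to $t$ has a jump of length $j\ge(t-s)/(m+1)$. Hence

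$$b_j\le K(m+1)^\alpha b_{t-s}\le K_3z^mb_{t-s}.$$

Split $A$ at the first longest jump. The two pieces determine $A$, and summing over them proves the inequality. $\square$

**Lemma 2.** *Use the notation of the proof of Theorem 1, with any fixed $z>1$ and $M\ge1$. Let $(k_0,k_1)$ be one of the $L$ blocks, with $H(k_0),H^*(k_1)\le M$, and let $T$ be a set of good candidates in it. Fix $\mathcal U$ and all coins outside $T$, and write $S=\sum_{I\subset T}c_I\eta^I$. There is $C_1\ge1$, not depending on $n,L,\ell$ or the configuration, such that for $\ell\ge C_1$,*

$$W\le S\le C_1W,\qquad C_1^{-1}L^{-\alpha}Wb_n\le c_s\le C_1Wb_n\quad(s\in T),$$

$$\sum_{|I|\ge2}|c_I|\le C_1Wb_n|T|/\ell.$$

**Proof.** Split a path $A$ into its parts $A_-$, $A_0$, $A_+$ in $[1,k_0]$, $(k_0,k_1)$ and $[k_1,\infty)$. Put $t_-=\max(\{0\}\cup A_-)$ and $t_+=\min A_+$. If $A_0$ is nonempty, with smallest element $s'$ and largest element $s''$, then

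$$\frac{w(0,A)}{w(0,A_-\cup A_+)}=b_{s'-t_-}\,w(A_0)\,\frac{b_{t_+-s''}}{b_{t_+-t_-}}, \tag{11}$$

where the last fraction is omitted if $A_+$ is empty.

The ratio (11) is at most $K_1w(k_0,A_0,k_1)/b_n$. For nonempty $A_+$, this is Lemma 1(a). For empty $A_+$, it follows from $b_{s'-t_-}\le Kb_{s'-k_0}$ and $b_n\le Kb_{k_1-s''}$. If $A_0=\{s\}$, the ratio is at least

$$K^{-1}b_{s-t_-}\ge K^{-2}b_{Ln}\ge K^{-3}L^{-\alpha}b_n.$$

Summing over $A_-$ and $A_+$ gives $S=\sum_{A_0}W(A_0)\xi^{A_0}$, with $W(\emptyset)=W$ and

$$0\le W(A_0)\le K_1W\,\frac{w(k_0,A_0,k_1)}{b_n},\qquad W(\{s\})\ge K^{-3}L^{-\alpha}Wb_n.$$

All $c_I$ are nonnegative. The bounds $S\ge W$ and $c_s\ge\gamma K^{-3}L^{-\alpha}Wb_n$ follow.

Put $Z(s,t)=\sum_{A\subset(s,t)}w(s,A,t)(\xi^+)^A$. By Lemma 1(c),

$$Z(s,t)\le K_3M^2b_{t-s}\qquad\text{for }s<t\text{ in }T\cup\{k_0,k_1\}.$$

In particular, $S\le K_1WZ(k_0,k_1)/b_n\le CW$. For $I=\{s_1<\cdots<s_m\}$ with $m\ge1$, the inequalities $\Delta_s\le\Gamma$ and $U_t\le\xi_t\le\xi_t^+$ give

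$$c_I\le\frac{K_1W\Gamma^m}{b_n}Z(k_0,s_1)Z(s_1,s_2)\cdots Z(s_m,k_1)\le C^mWb_n\prod_{i=2}^mb_{s_i-s_{i-1}}.$$

Here we used that $s_1-k_0$ and $k_1-s_m$ are at least $n/3$. The case $m=1$ is the upper bound for $c_s$.

By (A2), $\sum_{j\ge1}b_{j\ell}\le K\|b\|_1/\ell$. Therefore

$$\sum_{|I|=m}c_I\le C^mWb_n|T|\,(K\|b\|_1/\ell)^{m-1}.$$

For large $\ell$, summing over $m\ge2$ completes the proof. $\square$

The remaining lemmas concern model (3), under (B1), (B2) and (M$_p$). Put $u_0=1$ and

$$u_k=\sum_{A\subset(0,k)}\kappa^{|A|+1}w(0,A,k)^2,\qquad k\ge1.$$

**Lemma 3.** *For real coefficients $e_A$,*

$$\Big\|\sum_Ae_A\xi^A\Big\|_p^2\le\sum_A\kappa^{|A|}e_A^2$$

*whenever the right side is finite. Moreover, $u_k\le Ck^{2d-2}$ for $k\ge1$.*

**Proof.** Proposition 2.1 of Rio (2009) states that

$$\|V+V'\|_p^2\le\|V\|_p^2+(p-1)\|V'\|_p^2$$

if $p\ge2$, $V,V'\in L^p$ and $E(V'\mid V)=0$. For a finite sum, let $V'$ collect the terms containing the last variable, and argue by induction on the number of variables. Infinite sums follow by passing to the limit.

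A path of $m$ jumps from 0 to $k$ has a jump of length at least $k/m$. Hence

$$u_k\le C\sum_{m\ge1}m\,(k/m)^{2d-2}\Big(\kappa\sum_jb_j^2\Big)^{m-1}\le Ck^{2d-2}.\qquad\square$$

**Lemma 4.** *In the notation of the proof of Theorem 3, for large $n$ and $s\in T$,*

$$\|S-Y\|_p\le Cr^{d-1/2},\qquad\|g_s-b_sYF_s^*F_s\|_p\le Cn^{d-1}r^{d-1/2},$$

$$(E\|Q\|_*^p)^{1/p}\le CN^2n^{d-1}\ell^{d-1}.$$

**Proof.** By Lemma 3, $\|S-Y\|_p^2\le\sum_{k>r}u_k\le Cr^{2d-1}$. Define

$$G(s,t)=\sum_{A\subset(s,t)\setminus T}w(s,A,t)\xi^A,\qquad G(s)=\sum_{A\subset(s,\infty)\setminus T}w(s,A)\xi^A.$$

Lemma 3 gives

$$\|G(s,t)\|_p\le C(t-s)^{d-1},\qquad\|G(s)\|_p\le C,\qquad\|G(s)-F_s\|_p\le Cr^{d-1/2}.$$

For $I=\{s_1<\cdots<s_m\}$, we have

$$g_I=G(0,s_1)G(s_1,s_2)\cdots G(s_{m-1},s_m)G(s_m),$$

and the factors are independent. They are also independent of $(\xi_s)_{s\in T}$, and $|U_s|+\Delta_s\le|\xi_s|+2\Gamma$. Minkowski's inequality yields

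$$(E\|Q\|_*^p)^{1/p}\le\sum_{m\ge2}(CN)^mn^{d-1}\ell^{(d-1)(m-1)},$$

which proves the third bound.

Now consider $G(0,s)$. The paths with a point in $(r,s-r)$ contribute a term whose squared $L^p$-norm is at most

$$C\sum_{r<k<s-r}u_ku_{s-k}\le Cn^{2d-2}r^{2d-1}.$$

Every other path has a single jump from some $k\le r$ to some $s-k'$ with $k'\le r$. Replacing its coefficient $b_{s-k-k'}$ by $b_s$ turns the sum of these paths into $b_sYF_s^*$. By (B2),

$$|b_{s-k-k'}-b_s|\le Cn^{d-2}(1+k+k').$$

The squared $L^p$-norm of the resulting error is therefore at most

$$Cn^{2d-4}\sum_{k,k'\le r}u_ku_{k'}(1+k+k')^2\le Cn^{2d-4}r^{2d+1}\le Cn^{2d-2}r^{2d-1}.$$

Finally,

$$g_s-b_sYF_s^*F_s=\{G(0,s)-b_sYF_s^*\}G(s)+b_sYF_s^*\{G(s)-F_s\}.$$

Each product has independent factors, which proves the second bound. $\square$

**Lemma 5.** $P(S=0)=0$.

**Proof.** We order the series by its most remote lag, as in Beran and Schützner (2009, proof of Proposition 1). Put $D_0=1$ and $D_t=\sum_{\max A=t}w(0,A)\xi^A$. Then

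$$D_t=\xi_t\sum_{k<t}D_kb_{t-k}.$$

Fix $n$ and condition on $\mathcal F_n=\sigma(\xi_1,\ldots,\xi_n)$. There is a smallest $t>n$ for which

$$g:=\sum_{k=0}^nD_kb_{t-k}\ne0.$$

Indeed, otherwise $(\sum_{k\le n}D_kx^k)(\sum_jb_jx^j)$ would be a polynomial, so $\sum_jb_jx^j$ would be rational. Square-summable coefficients of a rational function decay geometrically, contrary to (B2).

The index $t$ is $\mathcal F_n$-measurable, and $D_k=0$ for $n<k<t$. Thus

$$S=S'+g\,\xi_tS'',\qquad S''=\sum_{A\subset(t,\infty)}w(t,A)\xi^A,$$

where neither $S'$ nor $S''$ involves $\xi_t$. Conditionally on $\mathcal F_n$, the variable $S''$ has the law of $S$. Let $\pi_*=\sup_xP(\xi_1=x)<1$. When $S''\ne0$, at most one value of $\xi_t$ makes $S$ vanish. Hence

$$P(S=0\mid\mathcal F_n)\le1-(1-\pi_*)P(S\ne0).$$

The right side does not depend on $n$, and it is less than one because $ES=1$. By Lévy's zero–one law, the left side converges almost surely to $\mathbf 1\{S=0\}$. This proves the lemma. $\square$
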